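# The range of the Moore class

Claude

*Autonomous unpublished manuscript*

## Introduction.

Let $K$ be an infinite field, and let $P$ be a flat $SL(2,K)$-bundle over the closed oriented surface $\Sigma_g$ of genus $g$. Every degree two characteristic class of $P$ is an image of its Moore class $u(P)$, an element of the Schur multiplier $H=H_2(SL(2,K))$. We ask for the set $M_g(K)\subseteq H$ of all Moore classes in genus $g$. Equivalently, we ask for the least genus of a surface that represents a given homology class of the discrete group $SL(2,K)$.

This question has been studied for quotients of $H$. For the Euler class over $\mathbf R$ it is answered by Milnor's inequality [Mil58]. Dymara and Januszkiewicz [DJ2] treated Nekovář's Witt class [Ne], which is the image of $u(P)$ under an epimorphism $\Phi\colon H\to I^2(K)$. They proved that it has norm $\le 4g-2$, that all elements of $I^2(K)$ of norm $\le 4g-4$ occur, and that over $\mathbf Q$ no others do ([DJ2, Theorems B, C]; see [DJ3] for $PSL(2,K)$). Much is lost in this quotient: for instance, $I^2(\mathbf C)=0$, while $H_2(SL(2,\mathbf C))=K_2(\mathbf C)$ is uncountable. Here we work with $H$ itself.

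The group $H$ is the kernel of the projection of the Steinberg group $St(2,K)$ onto $SL(2,K)$. Consider two subsets of $St(2,K)$, the Weyl elements and the classes of diagonal bundles over the torus:
$$N=\{w_{12}(t)\mid t\in K^*\},\qquad T=\{[h_{12}(a),h_{12}(b)]\mid a,b\in K^*\}.$$
The $m$-th power of a set will mean the set of products of $m$ of its elements. The *norm* $\|z\|$ of $z\in H$ is the least $m$ with $z\in N^m$. For even $m$ we put
$$B(m,n)=(N^m\cap H)\,T^n .$$
The map $\Phi$ sends $B(m,n)$ onto the set of elements of $I^2(K)$ of norm $\le m$. Thus [DJ2, Theorem B] is the image under $\Phi$ of parts (a) and (b) of our first result.

**Theorem A** (Theorem 5.1). *Let $K$ be an infinite field, and let $g\ge1$.*

*(a) $M_g(K)\subseteq B(4g-2,g)$. In particular, $\|u(P)\|\le 6g-2$.*

*(b) $M_g(K)\supseteq B(4g-4,g)$.*

*(c) Let $S$ be a compact oriented surface of genus $g$ with non-empty boundary. The set of Moore classes of bundles over $S$ with unipotent boundary monodromies is equal to $B(-2\chi(S),g)$.*

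This determines the minimal genus of every homology class up to an error of one. Part (c) suggests that the inclusion (b) should be an equality. We decide this in every genus.

**Theorem B** (Theorems 8.3, 10.1). *If $g\le 2$, then $M_g(K)=B(4g-4,g)$ for every infinite field $K$. If $g\ge3$, this equality fails for some $K$: there is a flat $SL(2,K)$-bundle over $\Sigma_g$ whose Moore class has norm exactly $6g-2$.*

For $g\geq 3$, none of the four parameters in Theorem A (a), (b) can be improved (Corollary 10.2).

Over the classical fields the equality does hold, and it takes a simple form. Let $\kappa\colon H\to K_2(K)$ be the stabilization map. For $z\in H$, let $\sigma(z)$ be the largest absolute value of a signature of $\Phi(z)$ (zero if $K$ has no orderings). Let $\ell(z)$ be the least number of symbols whose sum is congruent to $\kappa(z)$ modulo the symbol $(-1,-1)$.

**Theorem C** (Theorem 7.1). *Let $K$ be a global, real closed or quadratically closed field, and let $g\ge2$. Then*
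$$M_g(K)=B(4g-4,g)=\{z\in H\mid \sigma(z)\le 4(g-1),\ \ \ell(z)\le 3(g-1)\}.$$
*For global fields the second inequality holds automatically.*

Away from the prime 2, the range in $K_2$ can be found for all fields.

**Theorem D** (Theorem 8.4). *Let $K$ be an infinite field, $g\ge 2$, and let $n$ be odd. The image of $M_g(K)$ in $K_2(K)/n$ is the set of sums of $3g-3$ symbols.*

We do not obtain a closed formula for $M_g(K)$ when $g\ge3$ and $K$ is arbitrary. In particular, we do not know whether the inclusion (b) is an equality for $p$-adic fields.

Theorem A comes from comparing commutators with short words in the Steinberg generators. The bundle in Theorem B is the generic representation into the unit quaternions, viewed over the function field of a conic.

Part I sets up the norm, Part II proves Theorem A, Part III collects the cases of equality, and Part IV shows that the bounds are optimal.

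## I. The Steinberg group.

In this part we recall the structure of $H$, and we describe the sets $B(m,n)$ in terms of symbols and forms. The field $K$ is always infinite, of any characteristic.

### 1. Symbols and the Moore class.

We follow the conventions of [DJ2, Section 7]. Write $x(r)=x_{12}(r)$, $y(r)=x_{21}(r)$ for the generators of $St(2,K)$, and $X$, $Y$ for the two subgroups they form. Put
$$w(t)=x(t)y(-t^{-1})x(t),\qquad h(t)=w(t)w(-1),\qquad \{s,t\}=h(s)h(t)h(st)^{-1}.$$
The images of $x(r)$, $w(t)$, $h(t)$ in $SL(2,K)$ are
$$\begin{pmatrix}1&r\\0&1\end{pmatrix},\qquad \begin{pmatrix}0&t\\-t^{-1}&0\end{pmatrix},\qquad \begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix}.$$
We have $w(t)^{-1}=w(-t)$, hence $w(s)w(-r)=h(s)h(r)^{-1}$. With ${}^ab=aba^{-1}$, the following relations hold (cf. [St, §§6, 7]):
$$\begin{aligned}
{}^{w(t)}x(r)&=y(-r/t^2),& {}^{w(t)}y(r)&=x(-t^2r),& {}^{w(t)}w(s)&=w(t^2/s),\\
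{}^{h(t)}x(r)&=x(t^2r),& {}^{h(t)}y(r)&=y(r/t^2),& {}^{h(t)}w(s)&=w(t^2s).
\end{aligned}\tag{1.1}$$

The central subgroup $H$ is generated by the elements $\{s,t\}$. The group $K_2(K)$ is written additively, and its symbols are denoted $(s,t)$. The class of $\langle a\rangle$ in the Witt ring $W(K)$ of symmetric bilinear forms is $[a]$, and $[0]=0$. The norm $\|q\|$ of $q\in W(K)$ is the dimension of its anisotropic representative. The maps $\kappa$ and $\Phi$ are given by
$$\kappa\{s,t\}=(s,t),\qquad \Phi\{s,t\}=\langle\langle s,t\rangle\rangle=[1]-[s]-[t]+[st].$$

We use two facts; see [Hu, Section 3] for an overview.

**(F1)** ([Moore], [Mats].) The element $\tau(a,b):=[h(a),h(b)]$ is equal to $\{a^2,b\}$. It is multiplicative in each variable, and $\tau(a,1-a)=1$. Thus $\tau$ induces a homomorphism $K_2(K)\to H$.

**(F2)** ([Su, §6].) The kernel of $\Phi$ is generated by $T$. The pair $(\kappa,\Phi)$ identifies $H$ with the fibre product of $K_2(K)$ and $I^2(K)$ over $I^2(K)/I^3(K)$.

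Let $A_i,B_i$ be the monodromies of $P$ along standard generators of $\pi_1\Sigma_g$, and let $\tilde A_i,\tilde B_i$ be any lifts to $St(2,K)$. Then ([Mil58], [DJ2, Lemma 3.1])
$$u(P)=\prod_{i=1}^g[\tilde A_i,\tilde B_i].\tag{1.2}$$
So $M_g(K)=C^g\cap H$, where $C$ is the set of commutators in $St(2,K)$. We abbreviate $\kappa(u(P))$ to $\kappa(P)$.

The Witt class $\Phi(u(P))$ can also be computed from the cocycle on $\mathbf P^1(K)$ given by
$$(v_0,v_1,v_2)\mapsto[\,|v_0,v_1|\cdot|v_1,v_2|\cdot|v_2,v_0|\,],\tag{1.3}$$
where $|\cdot,\cdot|$ is the determinant. Namely, for any non-zero $v\in K^2$ it is the value on $[\Sigma_g]$ of the group cocycle
$$(A,B)\mapsto[-|v,Av|\cdot|v,ABv|\cdot|v,Bv|\,]\tag{1.4}$$
([DJ2, Section 1 and Corollary 9.5]). A matrix $V\in GL(2,K)$ multiplies (1.3) by $[\det V]$. Hence conjugating all monodromies by $V$ multiplies the Witt class by $[\det V]$. It does not change $\kappa(P)$, since this conjugation is inner in $SL(3,K)$.

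### 2. The norm.

**Lemma 2.1.** *Let $z=\prod_{i=1}^n w(s_i)w(-r_i)$. Put*
$$e_i=\frac{s_1\cdots s_i}{r_1\cdots r_i},\qquad f_i=\frac{s_{i+1}}{r_i}.$$
*Then $z\in H$ if and only if $e_n=1$. In that case*
$$\kappa(z)=\sum_{i=1}^{n-1}(e_i,f_i),\qquad \Phi(z)=\sum_{i=1}^n([r_i]-[s_i]).\tag{2.1}$$
*The elements $s_1$ and $e_i,f_i$ $(1\le i<n)$ of $K^*$ can be prescribed arbitrarily. Each $s_i$ and each $r_i$ is $s_1$ times a monomial in the $e_j,f_j$.*

Proof. The image of $z$ is $\mathrm{diag}(e_n,e_n^{-1})$. Suppose that $e_n=1$, and set $e_0=1$. Since $e_{i-1}s_i=e_ir_i$, we have
$$z=\prod_{i=1}^n h(e_{i-1})h(s_i)h(r_i)^{-1}h(e_i)^{-1}=\prod_{i=1}^n\{e_{i-1},s_i\}\{e_i,r_i\}^{-1}.$$
Applying $\kappa$ gives the first formula. The map $\Phi$ sends the $i$-th factor to $[r_i]-[s_i]+[e_i]-[e_{i-1}]$, which gives the second. The last two claims follow from the recursion $r_i=s_ie_{i-1}/e_i$, $s_{i+1}=f_ir_i$. ◇

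For $n=2$ the lemma gives
$$\kappa(z)=(e_1,f_1),\qquad\Phi(z)=[-s_1]\langle\langle e_1,f_1\rangle\rangle.\tag{2.2}$$

**Corollary 2.2.** *Let $m\ge2$ be even. Then $\Phi(B(m,n))$ is the set of elements of $I^2(K)$ of norm $\le m$, and $\kappa(B(m,n))$ is the set of all sums*
$$\sum_{i=1}^{m/2-1}(e_i,f_i)+2\sum_{j=1}^n(a_j,b_j).$$

Proof. We have $\Phi\tau(a,b)=0$ and $\kappa\tau(a,b)=2(a,b)$. In view of (2.1), it only remains to realize a given $q\in I^2(K)$ of norm $\le m$. Write $q=\sum_{i=1}^{m/2}([r_i]-[s_i])$. The discriminant of $q$ is trivial, so $\prod s_i/r_i$ is a square. After multiplying $s_1$ by a square, this product is $1$. ◇

The next identity is used repeatedly.

**Lemma 2.3.** *For $t,b,s\in K^*$ we have*
$$w(t^2b)\,w(-b)\,w(s)=w(t^2s)\,\tau(t,s/b).\tag{2.3}$$

Proof. By (F1), $w(t^2b)w(-b)=h(t^2b)h(b)^{-1}=\tau(t,b)^{-1}h(t^2)$. Also $h(t^2)w(s)=h(t^2)h(s)w(1)=\tau(t,s)w(t^2s)$. ◇

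Read from right to left, (2.3) says that $NT\subseteq N^3$. Therefore, for even $m\ge2$,
$$B(m,n+1)\subseteq B(m+2,n),\qquad B(m,n)\subseteq N^{m+2n}.\tag{2.4}$$
Note also that $N^j\subseteq N^{j+2}$. The norm is finite on $H$, because $\{s,t\}=w(s)w(-1)w(t)w(-st)$.

## II. Commutators.

We compare three ways of measuring an element of $St(2,K)$: by the generators $x(r),y(r)$, by Weyl elements, and by commutators. Section 3 is a quantitative form of the Bruhat decomposition of [St] and [Mats]; related word calculations for the Maslov index appear in [BL]. The idea of trading triangular factors for commutators is familiar from [DV]. Our concern is an exact count that includes the central terms.

### 3. Words in the Steinberg generators.

Put $E_k=X(YX)^k$ for $k\ge0$. These sets increase with $k$ and are closed under inversion, and $E_jE_k=E_{j+k}$. Since $y(-t^{-1})=x(-t)w(t)x(-t)$, we have
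$$E_1=X\cup XNX.\tag{3.1}$$

Let $m\in N^j$. If $j$ is even, then $m$ normalizes $X$, by (1.1). If $j$ is odd, then $mw(t)$ normalizes $X$, and $Xw(t)=w(t)Y$ gives $XmXw(t)X=Xmw(t)E_1$. Hence
$$XmXw(t)X=\begin{cases}Xmw(t)X&\text{if $j$ is even,}\\ Xmw(t)X\ \cup\ Xmw(t)NX&\text{if $j$ is odd.}\end{cases}\tag{3.2}$$

**Lemma 3.1.** *Let $k\ge1$. Then $E_k=X(N^{2k-1}\cup N^{2k-2})X$. An element of $E_k$ with upper triangular image lies in $XN^{2k-2}$, and*
$$E_kT^n\cap H=B(2k-2,n).\tag{3.3}$$

Proof. For $k=1$ the first claim is (3.1). If it holds for $k$, then (3.2) gives
$$E_{k+1}=E_k\cup E_kNX=E_k\cup X(N^{2k-1}\cup N^{2k}\cup N^{2k+1})X=X(N^{2k+1}\cup N^{2k})X.$$
The elements of $XN^{2k-1}X$ have images with non-zero $21$-entry. The remaining elements of $E_k$ lie in $XN^{2k-2}X=XN^{2k-2}$. Since $N^{2k-2}$ has diagonal image, such an element can belong to $H$ only if its $X$-factor is trivial. Together with $T\subseteq H$ this gives (3.3). ◇

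### 4. Commutators as words.

**Lemma 4.1.** *$E_1T\subseteq C$.*

Proof. Consider $x(p)y(q)x(r)\tau(a,b)$. We may assume that $a^2\ne1$: otherwise $\tau(a,b)=1=\tau(a',1)$ for every $a'$. By (1.1),
$$[h(a),\,x(s)y(t)h(b)]=x(a^2s)\,y((a^{-2}-1)t)\,x(-s)\,\tau(a,b).$$
Choose $s,t$ with $(a^2-1)s=p+r$ and $(a^{-2}-1)t=q$. The right hand side is then conjugate to the given element by an element of $X$. ◇

**Lemma 4.2.** *Let $A,B\in SL(2,K)$, and let $c=[\tilde A,\tilde B]$.*

*(a) If $A$ and $B$ are upper triangular, then $c\in XT$.*

*(b) If $A$ is upper triangular, then $c\in E_1T\cup XN^2$.*

*(c) In all cases, $c\in E_2T$.*

Proof. The commutator does not depend on the lifts. An upper triangular matrix has a lift in some $Xh(t)$; any other matrix has a lift in some $Xw(t)X$.

(a) If $\tilde A\in Xh(a)$ and $\tilde B\in Xh(b)$, then $c\in X\tau(a,b)$.

(b) By (a), we may assume that $\tilde A\in Xh(a)$ and $\tilde B\in Xw(b)X$. By (1.1) and (3.2),
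$$c\in Xw(a^2b)Xw(-b)X=Xw(a^2b)w(-b)X\ \cup\ Xw(a^2b)w(-b)NX.$$
The first set lies in $XN^2$. The second lies in $XNXT\subseteq E_1T$, by (2.3).

(c) Both sets in (b) lie in $E_2T$, which is closed under inversion. So we may assume that $\tilde A\in Xw(a)X$ and $\tilde B\in Xw(b)X$. Then
$$c\in Xw(a)Xw(b)Xw(-a)Xw(-b)X.$$
Apply (3.2) three times, from left to right. We get $c\in XmX$, where $m$ is the word $w(a)w(b)w(-a)w(-b)$ with $j\le3$ further letters from $N$ inserted. Conjugation by elements of $N$ preserves $N$, so the inserted letters can be moved to the right end:
$$m\in[w(a),w(b)]\,N^j=w(t^2b)w(-b)\,N^j,\qquad t=a/b.$$
If $j=0$, then $m\in N^2$. If $j\ge1$, then $m\in N^jT$ by (2.3). In both cases $c\in E_2T$, by Lemma 3.1. ◇

Let $U$ be the set of all conjugates of elements of $X$.

**Proposition 4.3.** *For $k\ge0$ we have $CE_k=E_{k+2}T$ and $UE_k=E_{k+1}$.*

Proof. It suffices to treat $k=0$. Lemma 4.2 gives $CX\subseteq E_2T$. Conversely, an element of $E_2T$ has the form $x_1cx_2$ with $x_i\in X$ and $c\in YXYT={}^{w(1)}(E_1T)$. By Lemma 4.1, $c$ is a commutator. Hence $x_1cx_2={}^{x_1}c\cdot x_1x_2\in CX$.

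The same argument, with $c\in Y\subseteq U$, gives $E_1\subseteq UX$. Finally, conjugation by an element of $Xh(t)$ or of $Xw(t)X$ maps $X$ into $E_1$. Thus $U\subseteq E_1$. ◇

### 5. The range over an arbitrary field.

We first define the Moore class for a surface with $n\ge1$ boundary components. Let the monodromies along standard generators satisfy $\prod_i[A_i,B_i]\cdot D_1\cdots D_n=I$, with all $D_j$ unipotent (possibly trivial). By (3.1), the set $E_1$ maps injectively to $SL(2,K)$. So each $D_j$ has a unique lift $\tilde D_j\in U$, and we put
$$u(P)=\prod_i[\tilde A_i,\tilde B_i]\cdot\tilde D_1\cdots\tilde D_n\in H.$$
This is the Moore class of the bundle obtained by closing each boundary component with a handle, using the relation $x((a^2-1)r)=[h(a),x(r)]$.

**Theorem 5.1.** (Theorem A) *Let $g\ge1$.*

*(a) $M_g(K)\subseteq B(4g-2,g)\subseteq N^{6g-2}$.*

*(b) $M_g(K)\supseteq B(4g-4,g)$.*

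*(c) In genus $g$ with $n\ge1$ boundary components, the set of Moore classes of bundles with unipotent boundary monodromies is $B(4g+2n-4,g)$.*

Proof. Proposition 4.3 and Lemma 4.1 give
$$E_{2g-1}T^g=C^{g-1}E_1T\ \subseteq\ C^g\ \subseteq\ C^gX=E_{2g}T^g.\tag{5.1}$$
Intersect with $H$, and use (3.3) and (2.4). This proves (a) and (b).

The set in (c) is $C^gU^n\cap H$. Since $H$ is central, we may conjugate the last factor into $X$. By Proposition 4.3, $C^gU^{n-1}X=E_{2g+n-1}T^g$, and (3.3) applies. ◇

The only element of $N^2\cap H$ is $1$. Hence $M_1(K)=B(0,1)=T$.

**Remark 5.2.** The group $H_2(PSL(2,K))$ is the centre of $St(2,K)$ (cf. [DJ3, Section 2]). Intersecting (5.1) with the centre, we see that (a) and (b) also hold for $PSL(2,K)$, with $H$ replaced by the centre in the definition of $B(m,n)$.

## III. Cases of equality.

A bundle can have its class outside $B(4g-4,g)$ only if no essential simple loop has a monodromy eigenvalue in $K$. We prove this in Section 6 and deduce Theorem C in Section 7. Bundles without such loops are studied in Section 8 by means of twists. Throughout this part $g\ge2$.

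### 6. Split loops.

Call a simple loop in $\Sigma_g$ *split* for $P$ if it is not contractible and its monodromy has an eigenvalue in $K$.

**Proposition 6.1.** *If $P$ has a split loop, then $u(P)\in B(4g-4,g)$.*

Proof. After a conjugation, the monodromy along the loop is upper triangular.

Case 1. The loop is non-separating. Choose standard generators so that its monodromy is $A_1$. By Lemma 4.2, $u(P)=c\,c'$ with $c\in E_1T\cup XN^2$ and $c'\in E_{2g-2}T^{g-1}$. If $c\in E_1T$, then $u(P)\in E_{2g-1}T^g$. If $c\in XN^2$, then the image of $c$ is upper triangular, hence so is the image of $c'$. Lemma 3.1 then gives $c'\in XN^{4g-6}T^{g-1}$, so that $u(P)\in XN^{4g-4}T^{g-1}$.

Case 2. The loop cuts off a subsurface of genus $j$, where $0<j<g$. For suitable generators, $u(P)=c\,c'$ with $c\in C^j\subseteq E_{2j}T^j$ and $c'\in C^{g-j}\subseteq E_{2(g-j)}T^{g-j}$, and both factors have upper triangular images. By Lemma 3.1,
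$$u(P)\in XN^{4j-2}\cdot XN^{4(g-j)-2}\,T^g=XN^{4g-4}T^g.$$

In all cases $u(P)\in E_{2g-1}T^g$, and (3.3) finishes the proof. ◇

### 7. Global, real closed and quadratically closed fields.

By a quadratically closed field we mean one with no extension of degree 2.

**Theorem 7.1.** (Theorem C) *Let $K$ be global, real closed or quadratically closed. For $z\in H$ the following are equivalent:*

*(a) $z\in M_g(K)$;*

*(b) $z\in B(4g-4,g)$;*

*(c) $\sigma(z)\le4g-4$ and $\ell(z)\le3g-3$.*

Proof. Theorem 5.1 shows that (b) implies (a). We prove that (a) implies (c), and that (c) implies (b).

Case 1. $K$ is global. By Lenstra's theorem [Le], every element of $K_2(K)$ is a single symbol. Thus $\ell\le1$, and (F1), (F2) give $\ker\Phi=T$.

If $z\in M_g(K)$, then $\|\Phi(z)\|\le4g-2$. The signatures of $\Phi(z)\in I^2(K)$ are divisible by 4, so (c) holds.

Now assume (c). We claim that $\|\Phi(z)\|\le4g-4$. In characteristic $\ne2$, a representative of larger dimension has dimension $\ge5$ and is indefinite at each real place. It is therefore isotropic, by the Hasse–Minkowski theorem ([Lam, VI.3]). In characteristic 2 we have $[K:K^2]=2$, so anisotropic bilinear forms have dimension $\le2$. This proves the claim. By Corollary 2.2 there is $z'\in B(4g-4,0)$ with $\Phi(z')=\Phi(z)$. Then $z\in z'T\subseteq B(4g-4,g)$.

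Case 2. $K$ is quadratically closed or real closed. We check that every bundle has a split loop. This is obvious for quadratically closed $K$. Let $K$ be real closed, and suppose that $A_1$ has no eigenvalue in $K$. In a suitable basis $A_1=\begin{pmatrix}c&-s\\ s&c\end{pmatrix}$, with $c^2+s^2=1$. If $B_1=(b_{ij})$ in this basis, then
$$\mathrm{tr}[A_1,B_1]=2c^2+s^2\sum b_{ij}^2\ \ge\ 2c^2+2s^2\det B_1=2.$$
So the boundary of the first handle is split. By Proposition 6.1 and Corollary 2.2, (a) implies (c).

Now assume (c). Each element of $K^*$ is a square up to sign. Hence changing the sign of an entry changes a symbol by a multiple of $(-1,-1)$, and we can write
$$\kappa(z)\equiv\sum_{i=1}^{3g-3}(a_i,b_i)\mod(-1,-1),\qquad a_i,b_i\in K^{*2}.$$
Apply Lemma 2.1 with $n=2g-2$, $s_1=1$, and $e_i=a_i$, $f_i=b_i$ for $i\le2g-3$. Multiply the resulting element by $\prod_{i>2g-3}\tau(\sqrt{a_i},b_i)$. We obtain $z'\in B(4g-4,g)$ with $\kappa(z')\equiv\kappa(z)$ modulo $(-1,-1)$.

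If $K$ is quadratically closed, then $(-1,-1)=0$ and $I^2(K)=0$. Hence $z'=z$ by (F2).

If $K$ is real closed, all $r_i,s_i$ are positive. Let $0\le k\le g-1$, and change the signs of $2k$ of the $s_i$, or of $2k$ of the $r_i$. This preserves the condition $e_n=1$ and the congruence, and the signature becomes $4k$ or $-4k$. So we can arrange that $\Phi(z')=\Phi(z)$. The symbol $(-1,-1)$ has order 2 and non-zero image in $I^2(K)/I^3(K)$. Therefore $\kappa(z')=\kappa(z)$, and $z'=z$ by (F2). ◇

### 8. Twists: genus two and odd coefficients.

Let $P$ be a flat $\Gamma$-bundle with monodromy $L$ along a simple loop, and let $V\in\Gamma$ commute with $L$. The *twist* of $P$ by $V$ is obtained by cutting along the loop and regluing by $V$. By [DJ2, Theorem 5.1], it changes the characteristic class defined by a cocycle $c$ by $c(V,L)-c(L,V)$. This is the commutator of lifts of $V$ and $L$ to the corresponding central extension.

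We will twist by matrices of arbitrary determinant. To this end we extend $\kappa(P)$ to $GL(2,K)$-bundles through the embedding $V\mapsto\mathrm{diag}(V,\det V^{-1})\in SL(3,K)$.

**Lemma 8.1.** *Suppose that $L\in SL(2,K)$ has no eigenvalue in $K$, and that $V\in GL(2,K)$ commutes with $L$. Then the twist by $V$ changes $\kappa(P)$ by a symbol $(s,b^2\det V)$, for some $s,b\in K^*$.*

Proof. For commuting matrices of determinant 1, let $\star$ denote the commutator of their lifts to the stable Steinberg group. This operation is bimultiplicative, it vanishes on matrices supported on disjoint sets of coordinates, and $(a,b)=\mathrm{diag}(a,a^{-1},1)\star\mathrm{diag}(b,1,b^{-1})$ (cf. [Mil71, §8]). Up to sign, the change of $\kappa(P)$ is
$$\theta=\mathrm{diag}(L,I,I)\star\mathrm{diag}(V,\Delta^{-1},I),\qquad \Delta=\mathrm{diag}(\det V,1).$$
The sign is immaterial, as we may invert $s$.

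The centralizer of $L$ in the matrix algebra is the quadratic field $K[L]$. The transfer $\mathrm{Tr}\colon K_2(K[L])\to K_2(K)$ is induced by regarding matrices over $K[L]$ as matrices over $K$. It satisfies $\mathrm{Tr}(a,V')=(a,\det V')$ for $a\in K^*$, $V'\in K[L]^*$ ([Mil71, §14]). By bimultiplicativity and the disjoint support property,
$$\mathrm{Tr}(L,V)=\mathrm{diag}(L,L^{-1},I)\star\mathrm{diag}(V,I,V^{-1})=\mathrm{diag}(L,I,I)\star\mathrm{diag}(V,I,V^{-1})=\theta.$$
Note that $\mathrm{Tr}(L,a)=0$ for $a\in K^*$, because $\det L=1$.

If $V=a$ or $V=aL$ with $a\in K^*$, then $(L,V)=(L,\pm a)$. So $\theta=0$, and we take $s=1$. Otherwise $V=a(1-L/s)$ for some $a,s\in K^*$. The relation $(L/s,1-L/s)=0$ gives $(L,V)=(L,a)+(s,V/a)$. Hence $\theta=(s,a^{-2}\det V)$. ◇

**Lemma 8.2.** *Let two flat $SL(2,K)$-bundles over a pair of pants have the same three boundary traces. If some boundary monodromy has no eigenvalue in $K$, then the associated flat vector bundles are isomorphic.*

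Proof. By Fricke's theorem, the trace of any word in $A,B\in SL(2,K)$ is determined by the traces of $A$, $B$ and $AB$. So the two monodromy representations have the same characteristic polynomials. Both are irreducible over $K$, hence they are isomorphic by the Brauer–Nesbitt theorem. ◇

We also need two facts on bilinear forms, valid in all characteristics ([EKM, Section 6]). First, if $\delta$ is not a square, then the anisotropic representative of an element of the ideal $\langle1,-\delta\rangle W(K)$ has the form $\langle1,-\delta\rangle\otimes\psi$. Second, a non-zero element of $I^3(K)$ has norm $\ge8$ (the Arason–Pfister Hauptsatz).

**Theorem 8.3.** *For every infinite field, $M_2(K)=B(4,2)$.*

Proof. Let $P$ be a bundle over $\Sigma_2$. By Theorem 5.1 and Proposition 6.1, it suffices to show that $u(P)\in B(4,2)$ when $P$ has no split loop.

Write $\Sigma_2=S\cup S'$ as the double of a pair of pants $S$. Let $P_0$ be the pull-back of $P|_S$ by the folding map $\Sigma_2\to S$. Then $u(P_0)=1$, because $H_2(S)=0$. The bundles $P$ and $P_0$ coincide over $S$. Over $S'$ their vector bundles are isomorphic, by Lemma 8.2. The isomorphism multiplies the area form by a constant $\delta\in K^*$. Let
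$$\Gamma=\{V\in GL(2,K)\mid\det V\in K^{*2}\cup\delta K^{*2}\}.$$
As a $\Gamma$-bundle, $P$ is obtained from $P_0$ by three twists along the components of $\partial S$, each with determinant in $\delta K^{*2}$. By Lemma 8.1,
$$\kappa(P)=\sum_{j=1}^3(s_j,b_j^2\delta)=(s,\delta')+2(s_1,b_1/b_3)+2(s_2,b_2/b_3),\tag{8.1}$$
where $s=s_1s_2s_3$ and $\delta'=b_3^2\delta$.

Next we compute $q=\Phi(u(P))$. Modulo the ideal $J=\langle1,-\delta\rangle W(K)$, the cocycle (1.3) is $\Gamma$-invariant. So (1.4) defines a $W(K)/J$-valued cocycle on $\Gamma$. It is symmetric on commuting pairs, hence twists do not change its class. Thus $q\in J$.

Suppose that $q\ne0$. Then $\delta$ is not a square, and the anisotropic representative of $q$ is $\langle1,-\delta\rangle\otimes\psi$. Theorem 5.1 gives $\|q\|\le6$, so $\dim\psi\le3$. Moreover, $\dim\psi$ is even, since $q\in I^2(K)$ and $\langle1,-\delta\rangle\notin I^2(K)$. Therefore
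$$q=[c]\langle\langle\delta,t\rangle\rangle$$
for some $c,t\in K^*$. This also holds for $q=0$, with $t=1$.

By (8.1), the difference $\langle\langle\delta,t\rangle\rangle-\langle\langle s,\delta'\rangle\rangle$ lies in $I^3(K)$. It has norm $\le6$, so it vanishes, and $q=[c]\langle\langle s,\delta'\rangle\rangle$. By (2.2) there is $z\in N^4\cap H$ with $\kappa(z)=(s,\delta')$ and $\Phi(z)=q$. Now (F2) gives
$$u(P)=z\,\tau(s_1,b_1/b_3)\,\tau(s_2,b_2/b_3)\in B(4,2).$$
◇

The next result is a $K_2$-analogue of Wolpert's formula for the Weil–Petersson form. The use of a reflection is borrowed from [Wol].

**Theorem 8.4.** (Theorem D) *For every bundle $P$ over $\Sigma_g$, the element $2\kappa(P)$ is a sum of $3g-3$ symbols. For odd $n$, the image of $M_g(K)$ in $K_2(K)/n$ is the set of sums of $3g-3$ symbols.*

Proof. An integer multiple of a symbol is a symbol. So, if $P$ has a split loop, the first claim follows from Proposition 6.1 and Corollary 2.2.

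Suppose that $P$ has no split loop. Realize $\Sigma_g$ as the boundary of a symmetric neighbourhood in $\mathbf R^3$ of a connected planar trivalent graph. The $3g-3$ meridians of the edges cut $\Sigma_g$ into pants. The reflection $r$ in the plane preserves each meridian and each pair of pants, and it reverses the orientation of $\Sigma_g$. Thus $\kappa(r^*P)=-\kappa(P)$. By Lemma 8.2, the vector bundles of $P$ and $r^*P$ are isomorphic over each pair of pants. So they differ by $3g-3$ twists, and Lemma 8.1 gives the first claim.

Since 2 is invertible modulo $n$, the second claim follows from the first, Theorem 5.1(b) and Corollary 2.2. ◇

## IV. Sharpness.

In this part $g\ge3$, and all fields have characteristic 0. We use the homomorphisms
$$\omega\colon K_2(K)\to\Omega^2_{K/\mathbf Q},\quad (a,b)\mapsto\frac{da}a\wedge\frac{db}b,\qquad\qquad\beta\colon K_2(K)\to\mathrm{Br}(K),$$
where $\beta(a,b)$ is the class of the quaternion algebra. For $z\in H$, the class $\beta\kappa(z)$ is the Clifford invariant of $\Phi(z)$ ([Lam, V.3]).

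If $\xi$ is a sum of $n$ symbols, then $\omega(\xi)^{n+1}=0$. Moreover, $\omega(\xi)^n\ne0$ exactly when the differentials of the $2n$ entries are linearly independent. This way of bounding the number of symbols is classical (cf. [vdK]). The $K_2$-class of the generic representation was considered by Fock and Goncharov [FG, Section 15], as a refinement of Goldman's symplectic form [Gold].

We will see that a short expression for the generic Moore class would descend from the function field of a conic to its field of constants. Residues on the conic, a standard tool for forms over quaternion algebras (cf. [PSS]), rule this out.

### 9. The generic bundle.

Let $\mathbf H$ be the quaternion algebra over $\mathbf Q$ with $\mathbf i^2=\mathbf j^2=-1$ and $\mathbf{ij}=-\mathbf{ji}$. Let $R$ be the $\mathbf Q$-variety of homomorphisms from $\pi_1\Sigma_g$ to the group of quaternions of norm 1. Over $k=\mathbf Q(\sqrt{-1})$ we fix a splitting of $\mathbf H$; it identifies $R_k$ with $\mathrm{Hom}(\pi_1\Sigma_g,SL(2))$. This variety is absolutely irreducible [RBC], and it is smooth at absolutely irreducible representations [Gold].

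Let $F=\mathbf Q(R)$. An irreducible representation in $SU(2)$ is a smooth real point of $R$, so $F$ is formally real. Put $F'=F(\sqrt{-1})$, and let $P'$ be the $SL(2,F')$-bundle given by the generic point of $R_k$.

**Lemma 9.1.** *We have $(\omega\kappa(P'))^{3g-3}\ne0$, and the index of $\beta\kappa(P')$ is divisible by $2^{2g-3}$.*

Proof. Let $k_1=k(a_1,b_1,\dots,a_{3g-3},b_{3g-3})$ be a rational function field. By Theorem 5.1(b) and Corollary 2.2, there is an $SL(2,k_1)$-bundle $P_1$ over $\Sigma_g$ with
$$\kappa(P_1)=\sum_{i\le2g-3}(a_i,b_i)+2\sum_{i>2g-3}(a_i,b_i).$$
Then $(\omega\kappa(P_1))^{3g-3}\ne0$. The class $\beta\kappa(P_1)$ has index $2^{2g-3}$, because a tensor product of quaternion algebras with independent variables as entries is a division algebra.

The monodromy of $P_1$ is absolutely irreducible. Otherwise, by Lemma 4.2(a), its Moore class over a finite extension would lie in $T^g$. This would force $(\omega\kappa(P_1))^{g+1}=0$, whereas $g+1\le3g-3$.

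So $P_1$ defines a smooth point of the scheme $R_k$. Let $\mathcal O\subset F'$ be its local ring, and let $a\mapsto\bar a$ denote the evaluation $\mathcal O\to k_1$. The monodromy of $P'$ has entries in $\mathcal O$, and it evaluates to that of $P_1$. Thus it defines a class in $H_2(SL(\mathcal O))=K_2(\mathcal O)$. This group is generated by symbols of units [Stein]. Hence there are $c_j,d_j\in\mathcal O^*$ with
$$\kappa(P')=\sum_j(c_j,d_j),\qquad\kappa(P_1)=\sum_j(\bar c_j,\bar d_j).$$

The module $\Omega^{6g-6}_{\mathcal O/\mathbf Q}$ is free, so it embeds in $\Omega^{6g-6}_{F'/\mathbf Q}$. The form $(\omega\kappa(P'))^{3g-3}$ belongs to it and evaluates to a non-zero form over $k_1$. This proves the first claim.

By Cohen's structure theorem, $\mathcal O$ embeds in a ring $k_1[[t_1,\dots,t_m]]$ so that $\bar a$ is the constant term of $a$. Then $F'$ embeds in $k_2=k_1((t_1))\cdots((t_m))$, where all $c_j/\bar c_j$ and $d_j/\bar d_j$ are squares. So $\beta\kappa(P')$ and $\beta\kappa(P_1)$ agree over $k_2$. A central division algebra over $k_1$ remains a division algebra over $k_2$, and the second claim follows. ◇

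Let $Q$ be the smooth projective conic over $F$ with affine equation $\lambda^2+\mu^2=-1$, and put
$$K=F(Q)=F(\lambda,\mu).$$
The conic has one point at infinity, denoted $\infty$. It has degree 2, and $\lambda,\mu$ have simple poles there. Every closed point of $Q$ has even degree, since odd degree extensions of $F$ are formally real. We split $\mathbf H$ over $K$ by
$$\mathbf i\mapsto\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\mathbf j\mapsto\begin{pmatrix}\lambda&\mu\\ \mu&-\lambda\end{pmatrix}.\tag{9.1}$$
The generic point of $R$ then defines an $SL(2,K)$-bundle $P$. Let $q=\Phi(u(P))$.

For a closed point $p\in Q$, with local ring $\mathcal O_p$ and a chosen uniformizer $t$, let $\partial_p\colon W(K)\to W(F(p))$ be the second residue homomorphism. For units $a$ it satisfies $\partial_p[a]=0$ and $\partial_p[at]=[\bar a]$ ([Lam, VI.1]).

**Lemma 9.2.** *We have $\partial_p(q)=0$ for $p\ne\infty$, and $\partial_\infty([\mu]q)=0$.*

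Proof. Let $p\ne\infty$. Then (9.1) maps $\mathbf H\otimes F$ into the matrices over $\mathcal O_p$, and its reduction is a splitting of $\mathbf H$ over $F(p)$. So each monodromy other than $\pm I$ reduces to a non-scalar matrix. The class $q$ is a signed sum of values of (1.4), involving finitely many monodromies. Choose a non-zero $v\in\mathbf Q^2$ that is not an eigenvector of any of their non-scalar reductions. Then every determinant that occurs is zero or a unit. Hence $\partial_p(q)=0$.

For $p=\infty$ we change the basis by the matrix $\begin{pmatrix}1&\lambda\\0&\mu\end{pmatrix}$. This multiplies $q$ by $[\mu]$, and it turns (9.1) into
$$\mathbf i\mapsto\frac1\mu\begin{pmatrix}\lambda&-1\\-1&-\lambda\end{pmatrix},\qquad\mathbf j\mapsto\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
These matrices have entries in $\mathcal O_\infty$, so the same argument applies. ◇

### 10. The norm bound is attained.

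**Theorem 10.1.** *The bundle $P$ of Section 9 satisfies $\|u(P)\|=6g-2$. In particular, $u(P)\notin B(4g-4,g)$.*

Proof. The norm is even, and it is at most $6g-2$ by Theorem 5.1. Also $B(4g-4,g)\subseteq N^{6g-4}$ by (2.4). So it suffices to refute $u(P)\in N^{6g-4}$. Suppose that this holds, and let $s_1,e_i,f_i\in K^*$ be the parameters from Lemma 2.1. Then
$$\kappa(P)=\sum_{i=1}^{3g-3}(e_i,f_i).\tag{10.1}$$

The field $K'=K(\sqrt{-1})=F'(\lambda+\sqrt{-1}\mu)$ is a rational function field over $F'$. Over $K'$ our two splittings of $\mathbf H$ are conjugate, by the Skolem–Noether theorem. Therefore
$$\kappa(P)=\kappa(P')\quad\text{in }K_2(K').\tag{10.2}$$

*Step 1: all $e_i,f_i$ lie in $F$.* By (10.1), (10.2) and Lemma 9.1, the $6g-6$ differentials $de_i,df_i$ are linearly independent over $K'$. Let $D$ be a non-zero $F'$-derivation of $K'$. Contraction with $D$ annihilates $\omega\kappa(P')$, so
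$$\sum_i\frac{D(e_i)\,df_i-D(f_i)\,de_i}{e_if_i}=0.$$
Hence $D(e_i)=D(f_i)=0$, that is, $e_i,f_i\in F'\cap K=F$.

Now apply Lemma 2.1 over $F$, with the same $e_i,f_i$ and with $1$ in place of $s_1$. We obtain $\varphi\in I^2(F)$ with
$$q=[s_1]\,\varphi_K,$$
whose Clifford invariant is $\alpha=\sum_i\beta(e_i,f_i)\in\mathrm{Br}(F)$.

*Step 2: $\varphi$ vanishes over an extension of $F$ of degree $\equiv2\pmod4$.* If $c\in K^*$ has odd order at $p$, then $\partial_p([c]\varphi_K)=[a]\varphi_{F(p)}$ for some $a\in F(p)^*$.

Suppose that $\mathrm{ord}_\infty s_1$ is even. Then $\mu s_1$ has odd order at $\infty$, and Lemma 9.2 gives $\varphi_{F(\infty)}=0$. The degree of $\infty$ is 2.

Suppose that $\mathrm{ord}_\infty s_1$ is odd. The divisor of $s_1$ has degree zero, so
$$\sum_{p\ne\infty}\mathrm{ord}_p(s_1)\,\frac{\deg p}2=-\mathrm{ord}_\infty s_1$$
is odd. The numbers $\frac12\deg p$ are integers. Hence there is $p\ne\infty$ for which both $\mathrm{ord}_ps_1$ and $\frac12\deg p$ are odd. Lemma 9.2 gives $\varphi_{F(p)}=0$.

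*Step 3: contradiction.* By Step 2, the class $\alpha$ splits over an extension of degree not divisible by 4. So its index is not divisible by 4. The map $\mathrm{Br}(F')\to\mathrm{Br}(K')$ is injective, hence (10.2) gives $\alpha_{F'}=\beta\kappa(P')$. By Lemma 9.1, the index of this class is divisible by $2^{2g-3}\ge8$, which is a contradiction. ◇

Together with Theorem 8.3 and the equality $M_1(K)=T$, this proves Theorem B.

**Corollary 10.2.** *Let $g\ge3$. For the field $K$ of Section 9, the set $M_g(K)$ is contained neither in $B(4g-4,g)$ nor in $B(4g-2,g-1)$. The set $M_g(\mathbf C)$ contains neither $B(4g-2,g)$ nor $B(4g-4,g+1)$.*

Proof. By (2.4), the first two sets lie in $N^{6g-4}$, so Theorem 10.1 applies. By Corollary 2.2, each of the last two sets contains an element $z$ for which $\kappa(z)$ is a sum of $3g-2$ symbols with algebraically independent entries. Then $(\omega\kappa(z))^{3g-2}\ne0$. Hence $\ell(z)=3g-2$, and $z\notin M_g(\mathbf C)$ by Theorem 7.1. ◇

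## References

[BL] J. Barge, J. Lannes, Suites de Sturm, indice de Maslov et périodicité de Bott. Progress in Mathematics, 267. Birkhäuser, Basel, 2008.

[DV] R. K. Dennis, L. N. Vaserstein, On a question of M. Newman on the number of commutators. J. Algebra **118** (1988), 150–161.

[DJ2] J. Dymara, T. Januszkiewicz, Tautological characteristic classes II: the Witt class, 2024. arXiv:2403.05255.

[DJ3] J. Dymara, T. Januszkiewicz, Tautological characteristic classes III: the Witt class for PSL(2), 2025. arXiv:2503.01815.

[EKM] R. Elman, N. Karpenko, A. Merkurjev, The algebraic and geometric theory of quadratic forms. AMS Colloquium Publications, 56, 2008.

[FG] V. Fock, A. Goncharov, Moduli spaces of local systems and higher Teichmüller theory. Publ. Math. IHÉS **103** (2006), 1–211.

[Gold] W. Goldman, The symplectic nature of fundamental groups of surfaces. Adv. Math. **54** (1984), 200–225.

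[Hu] K. Hutchinson, The second homology of $SL_2$ of $S$-integers, 2014. arXiv:1412.0953.

[vdK] W. van der Kallen, $SL_3(\mathbf C[X])$ does not have bounded word length. Lecture Notes in Math., 966, Springer, 1982, 357–361.

[Lam] T. Y. Lam, Introduction to quadratic forms over fields. Graduate Studies in Mathematics, 67. AMS, 2005.

[Le] H. W. Lenstra, Jr., $K_2$ of a global field consists of symbols. Lecture Notes in Math., 551, Springer, 1976, 69–73.

[Mats] H. Matsumoto, Sur les sous-groupes arithmétiques des groupes semi-simples déployés. Ann. Sci. École Norm. Sup. (4) **2** (1969), 1–62.

[Mil58] J. Milnor, On the existence of a connection with curvature zero. Comment. Math. Helv. **32** (1958), 215–223.

[Mil71] J. Milnor, Introduction to algebraic $K$-theory. Annals of Mathematics Studies, 72. Princeton University Press, 1971.

[Moore] C. Moore, Group extensions of $p$-adic and adelic linear groups. Publ. Math. IHÉS **35** (1968), 157–222.

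[Ne] J. Nekovář, The Maslov index and Clifford algebras. Funct. Anal. Appl. **24** (1990), 196–204.

[PSS] R. Parimala, R. Sridharan, V. Suresh, Hermitian analogue of a theorem of Springer. J. Algebra **243** (2001), 780–789.

[RBC] A. Rapinchuk, V. Benyash-Krivetz, V. Chernousov, Representation varieties of the fundamental groups of compact orientable surfaces. Israel J. Math. **93** (1996), 29–71.

[Stein] M. Stein, Surjective stability in dimension 0 for $K_2$ and related functors. Trans. Amer. Math. Soc. **178** (1973), 165–191.

[St] R. Steinberg, Lectures on Chevalley groups. University Lecture Series, 66. AMS, 2016.

[Su] A. Suslin, Torsion in $K_2$ of fields. K-Theory **1** (1987), 5–29.

[Wol] S. Wolpert, On the Weil–Petersson geometry of the moduli space of curves. Amer. J. Math. **107** (1985), 969–997.
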